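\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\1{{\bf 1}}
\def\N{{\cal N}}
\def\eps{\varepsilon}
\def\mm{\mathfrak m}

\title{Sharp large deviation estimates for branching Brownian motion\\ with selection or coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection or coalescence makes it harder for the rightmost particle of a branching process to travel at an anomalously large velocity $v$. Derrida and Shi bounded from above the resulting change of the large deviation function in three models: the $L$-BBM, the $N$-BBM and the coalescing branching random walk (CBRW). We determine the exact order of this change in all three, for every supercritical velocity. For the $N$-BBM it is equivalent to $C(v)(N\sqrt{\ln N})^{1-v^2/2}$, and we identify $C(v)$. This proves, in a stronger form, the conjecture that the exponent is $1-v^2/2$. For the $L$-BBM and the CBRW the known exponents turn out to be optimal, and we find the prefactors that accompany them.
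\end{abstract}

\section{Introduction}

In a branching Brownian motion (BBM), particles perform independent Brownian motions and split in two at rate $1$. We start from one particle at the origin and take unit variance; the general case follows by rescaling space. The law of the rightmost position $X_{\max}(t)$ is governed by the FKPP equation \cite{McKean}, and its typical velocity is $v_c=\sqrt2$ \cite{Bramson}. Larger velocities are exponentially unlikely \cite{CR}:
\begin{equation}\label{psi}
\psi_{\rm BBM}(v):=-\lim_{t\to\infty}\frac1t\ln\P(X_{\max}(t)\ge vt)=\frac{v^2}2-1,\qquad v>v_c .
\end{equation}

When selection or coalescence limits the density of particles, the typical velocity is shifted in a way that is now well understood \cite{BD,BG,MMQ,Maillard,Pain}. Derrida and Shi \cite{DS} asked how (\ref{psi}) is modified. For three models they showed that the limit in (\ref{psi}) still exists, and bounded its increase from above. They left lower bounds open, and we know of none in the later literature. Here we obtain the true size of the increase.

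One notation covers Brownian motions and random walks. Let $r$ be the branching rate, let $g(\eta)=\ln\E e^{\eta X(1)}$ for the motion $X$ of one particle, and put $\Lambda=g+r$. Given $v$, define $\lambda$ by $g'(\lambda)=v$. Without selection or coalescence the large deviation function is $\psi(v)=\lambda v-\Lambda(\lambda)$, and $v_c$ is its positive zero. For $v>v_c$ there is a unique $\theta\in(0,\lambda)$ with
\begin{equation}\label{theta}
\frac{\Lambda(\theta)}\theta=\frac{\Lambda(\lambda)}\lambda=:c,\qquad\text{and we set}\qquad p=\frac\lambda\theta>1,\qquad \omega=c-g'(\theta).
\end{equation}
By strict convexity, $\omega>0$, $c<v$, and $\Lambda(\eta)<c\eta$ for $\theta<\eta<\lambda$. For the BBM, $\lambda=v$, $\theta=2/v$ and $p=v^2/2$. Throughout, $v>v_c$ is fixed. The symbol $\sim$ means that the ratio tends to $1$, and $\asymp$ that it stays between two positive constants.

\begin{enumerate}
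\item {\bf The $L$-BBM.} A particle is removed when it falls a distance $L$ behind the rightmost one. In \cite{DS} it is shown that $\psi_{\rm LBBM}-\psi_{\rm BBM}\le e^{-(\alpha+o(1))L}$, with $\alpha$ as below.

\begin{theorem}\label{thL}
As $L\to\infty$,
$$\psi_{\rm LBBM}(v)-\psi_{\rm BBM}(v)\asymp L^{-a}e^{-\alpha L},$$
where
$$(\alpha,a)=\begin{cases}\big(2(v-\sqrt2),\ \frac3{\sqrt2}(v-\sqrt2)\big)&\text{for }\sqrt2<v<3/\sqrt2,\\[2pt]
\big(\sqrt2,\ \frac12\big)&\text{for }v=3/\sqrt2,\\[2pt]
\big(\frac12(v+\sqrt{v^2-4}),\ 0\big)&\text{for }v>3/\sqrt2.\end{cases}$$
\end{theorem}

\item {\bf The $N$-BBM.} The leftmost particle is removed whenever the population exceeds $N$. The bound $\psi_{\rm NBBM}-\psi_{\rm BBM}\le N^{1-p+o(1)}$ was obtained in \cite{DS} for $v\le2$, with a weaker exponent for $v>2$. A\"{\i}d\'ekon, Hu and Shi \cite{AHS} extended it to all $v>\sqrt2$. They also record the conjecture, which they attribute to \cite{DS}, that this exponent is exact.

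Let $W,W'$ be independent copies of the martingale limit $\lim_t\sum_ue^{\theta X_u(t)-\Lambda(\theta)t}$ of the BBM, and let
$$G=\E\big[(W+W')^p-W^p-W'^p\big].$$

\begin{theorem}\label{thN}
For every $v>\sqrt2$ we have $0<G<\infty$ and, with $p=v^2/2$, as $N\to\infty$,
$$\psi_{\rm NBBM}(v)-\psi_{\rm BBM}(v)\sim\frac G{\sqrt p}\left(\frac{(p-1)^{3/2}}{2p\,N\sqrt{\pi\ln N}}\right)^{p-1}.$$
\end{theorem}

For example, at $v=2$ one has $G=2$, and the right-hand side is $1/(N\sqrt{8\pi\ln N})$.

\item {\bf The CBRW.} Particles jump on $\mathbb Z$ at rate $1/2$ in each direction, so that $g(\eta)=\cosh\eta-1$, and branch at rate $r$. Each pair on the same site merges at rate $\mu$. This process is dual to a noisy FKPP equation \cite{DMS}; for $\mu=0$ it is a branching random walk (BRW). The exponent $p$ increases with $v$, and we call $v_1$ the velocity at which $p=2$. The bound of \cite{DS} is $\psi_{\rm CBRW}-\psi_{\rm BRW}\le\mu^{\min(p-1,1)+o(1)}$.

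\begin{theorem}\label{thC}
As $\mu\to0$,
$$\psi_{\rm CBRW}(v)-\psi_{\rm BRW}(v)\ \begin{cases}
\asymp\big(\mu/\sqrt{\ln(1/\mu)}\big)^{p-1}&\text{for }v_c<v<v_1,\\[4pt]
\sim r\mu\sqrt{\ln(1/\mu)/(\pi\theta\omega\cosh\theta)}&\text{for }v=v_1,\\[4pt]
\sim r\mu\,\big[(\cosh\lambda+1-r)^2-4\cosh^2(\lambda/2)\big]^{-1/2}&\text{for }v>v_1.
\end{cases}$$
\end{theorem}
\end{enumerate}

As in \cite{DS}, we follow one fast particle and ask whether the trees that branch from its path eliminate it. The new work is to show that these trees really do eliminate it, although they are subject to selection or coalescence themselves, and to compute the rate at which they do so.

\section{The physical picture}

This section is heuristic and is not used in the proofs. Weighting configurations by $\sum_ue^{\lambda X_u}$ singles out a particle of velocity $v$, the spine, whose position we call $\xi_s$. The increase of the large deviation function is essentially the rate at which the spine dies. It dies during rare episodes in which it slows down.

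\subsection{The $L$-BBM}
The spine moves at velocity $v-\alpha$ for a time of order $L$, while the leader of one tree moves at velocity $\max(\alpha,\sqrt2)$. Each unit of distance to be gained costs a factor $e^{-\alpha}$. For $v<3/\sqrt2$ the tree is typical, so its leader suffers Bramson's delay $\frac3{2\sqrt2}\ln L$. This produces the factor $L^{-a}$. For $v>3/\sqrt2$ the leader is an isolated fast particle and there is no delay.

\subsection{The $N$-BBM}
Put $Y_s=\theta(cs-\xi_s)$. A tree of age $s$ has about $e^{Y_s}/\sqrt s$ particles ahead of the spine. Since $e^{(p-1)Y_s}$ is a martingale, $Y$ reaches a height $h$ with probability $e^{-(p-1)h}$, and this takes a time of order $h$. We need $e^h\approx N\sqrt{\ln N}$, which explains the order in Theorem \ref{thN}.

The constant depends on selection inside the tree. At the end of the episode, the fraction of the $N$ particles lying more than $z$ ahead of the leftmost one is the travelling wave $(\lambda e^{-\theta z}-\theta e^{-\lambda z})/(\lambda-\theta)$. Without selection only the first term would be present. So the spine dies when $AN$ particles would be ahead of it in the absence of selection, where
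\begin{equation}\label{A}
A=\frac\lambda{\lambda-\theta}=\frac p{p-1}.
\end{equation}

\subsection{The CBRW}
An episode of height $y$ has probability $e^{-(p-1)y}$ and kills the spine with probability about $\min(1,\mu e^y/\sqrt y)$. The sum over $y$ is dominated by the largest useful heights if $p<2$, and by bounded heights if $p>2$. If $p=2$, all heights up to $\ln(1/\mu)$ contribute.

\section{Proof: Estimates for the free process}

\subsection{The spine}

We call the BBM or the BRW the \emph{free} process, and write $M_t$ for its rightmost position. We write $B$ for a standard Brownian motion and $\varphi_s$ for the density of $B_s$. Constants $C$ may depend on $v$, $r$ and on auxiliary parameters already fixed, but never on $L$, $N$, $\mu$, $n$ or time.

For $\eta>0$ let $W_t(\eta)=\sum_ue^{\eta X_u(t)-\Lambda(\eta)t}$. Under $\Q_\eta$, the spine $\xi$ is a L\'evy process with Laplace exponent $g(\eta+\cdot)-g(\eta)$, and it emits independent free trees at rate $2r$. The spinal decomposition \cite{CR,HR} states that, for any nonnegative function $F$ of the process up to time $t$ and of a marked particle,
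\begin{equation}\label{spine}
\E\sum_ue^{\eta X_u(t)-\Lambda(\eta)t}F(u)=\Q_\eta[F(\text{spine})].
\end{equation}
Consequently, for any property $F$,
\begin{equation}\label{spine2}
\begin{gathered}
\P(\text{some particle has }F)\ge\Q_\eta\Big[\frac{\1_{\{\text{the spine has }F\}}}{W_t(\eta)}\Big],\\
\Q_\eta[W_t(\eta)\,|\,\xi]=e^{\eta\xi_t-\Lambda(\eta)t}+2r\int_0^te^{\eta\xi_s-\Lambda(\eta)s}ds .
\end{gathered}
\end{equation}

The rest of this section concerns the BBM. We shall use the Gaussian bound
\begin{equation}\label{gauss}
e^s\P(B_s\ge y)\le C(1+s)^{-1/2}e^{\Lambda(\eta)s-\eta y},
\end{equation}
which is uniform in $s\ge0$, in $y\in\mathbb R$, and in $\eta$ in compact subsets of $(0,\infty)$.

\subsection{The rightmost particle}

Let $\mm_s=\sqrt2s-\frac3{2\sqrt2}\ln(1+s)$. We use the known bounds
\begin{equation}\label{tail}
\begin{aligned}
\P(M_s\ge\mm_s+z)&\le C(1+z)e^{-\sqrt2z-z^2/(4+4s)}&&(s,z\ge0),\\
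\P(M_s\ge\mm_s+z)&\ge C^{-1}(1+z)e^{-\sqrt2z}&&(s\ge1,\ 0\le z\le\sqrt s).
\end{aligned}
\end{equation}
They go back to Bramson \cite{Bramson}. They also follow from the equivalent $C^*z\exp(-\sqrt2z-\frac{z^2}{2s}+\frac{3z\ln s}{2\sqrt2s})$, valid for $1\ll z\ll s$ \cite{Chat}, completed by monotonicity for bounded $z$ and by a first moment bound for $z$ at least of order $s$.

With $\alpha,a$ as in Theorem \ref{thL}, put $w=\max(\alpha,\sqrt2)$ and $\kappa=\alpha v-\alpha^2/2$. Then $v-\alpha<w<v$. Moreover $\kappa=\sqrt2\alpha$ if $\alpha\le\sqrt2$, and $\kappa=\Lambda(\alpha)$ if $\alpha\ge\sqrt2$.

\begin{lemma}\label{lmax}
{\rm(i)} For $s\ge1$,
$$\int e^{\alpha y-\kappa s}\,\P(M_s\ge y)\Big(1+\frac{(y-ws)^2}s\Big)dy\le Cs^{-a}.$$
{\rm(ii)} Fix $\beta<w$. Let $\widehat M_s$ be the rightmost position at time $s$ among the particles whose path has stayed above the line $t\mapsto\beta t-K$. If $K$ is large enough, then for all large $s$,
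$$\int_{|y-ws|\le\sqrt s}e^{\alpha y-\kappa s}\,\P(\widehat M_s\ge y)\,dy\ge C^{-1}s^{-a}.$$
\end{lemma}

\begin{proof}
(i) If $\alpha>\sqrt2$, use $\P(M_s\ge y)\le e^s\P(B_s\ge y)$. The integral is then at most $C\,\E[e^{\alpha B_s-\alpha^2s/2}(1+(B_s-\alpha s)^2/s)]=2C$. If $\alpha\le\sqrt2$, it is at most
$$Cs^{-3\alpha/(2\sqrt2)}\int e^{\alpha z}\,\P(M_s\ge\mm_s+z)(1+z^2/s)\,dz .$$
By (\ref{tail}), the last integral is $O(1)$ for $\alpha<\sqrt2$ and $O(s)$ for $\alpha=\sqrt2$.

(ii) Define
$$\begin{aligned}
f_s(y)&=(1+(y-\mm_s)_+)e^{-\sqrt2(y-\mm_s)},&I_s&=[\mm_s,\mm_s+\tfrac12\sqrt s]&&\text{if }\alpha\le\sqrt2,\\
f_s(y)&=(1+s)^{-1/2}e^{\kappa s-\alpha y},&I_s&=[\alpha s,\alpha s+\sqrt s]&&\text{if }\alpha>\sqrt2 .
\end{aligned}$$
In all cases $\int_{I_s}e^{\alpha y-\kappa s}f_s(y)dy\asymp s^{-a}$. By (\ref{gauss}) and (\ref{tail}), $\P(M_s\ge y)\le Cf_s(y)$ for all $s,y$.

We also have $\P(M_s\ge y)\ge f_s(y)/C$ for $y\in I_s$ and $s$ large. For $\alpha\le\sqrt2$ this is (\ref{tail}). For $\alpha>\sqrt2$, fix $\beta'\in(\kappa/\alpha,\alpha)$. With $\Q_\alpha$-probability at least $s^{-1/2}/C$, we have $\xi_s\in[y,y+1]$ and $\xi_s-\xi_{s-t}\ge\beta't-1$ for all $t\le s$. On this event $\Q_\alpha[W_s(\alpha)|\xi]\le Ce^{\alpha y-\kappa s}$, so (\ref{spine2}) and Jensen's inequality give the claim.

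It remains to impose the barrier. From the definition of $f$, for $0\le t\le s$,
$$f_{s-t}(y-x)\le Cf_s(y)(1+t+|x|)^3e^{wx-\Lambda(w)t}.$$
Summing over the particles which are the first in their ancestral line to hit the barrier, we get
$$\P(M_s\ge y)-\P(\widehat M_s\ge y)\le Cf_s(y)\,\E[(1+K+\tau)^3;\ \tau<\infty].$$
Here $\tau$ is the hitting time of the barrier by $B_t+wt$, and $C$ does not depend on $K$. Since $w>\beta$, the expectation tends to $0$ as $K\to\infty$.
\end{proof}

\subsection{Level sets}

For the BBM, $c=(\lambda+\theta)/2$, $\omega=(\lambda-\theta)/2$ and $\theta\omega=1/A$, with $A$ as in (\ref{A}). For a random variable or an event $F(x)$ depending on a level $x$, define
$$\Pi_t[F]=\int_{\mathbb R}\lambda e^{\lambda(x-ct)}\,\E[F(x)]\,dx .$$
Let $\phi$ be measurable, with $0\le\phi\le C\1_{[-b,\infty)}$ for some $b$. Put
$$Z(t,x)=\sum_u\phi(X_u(t)-x),\qquad\langle\phi\rangle=\int\phi(z)\,\theta e^{-\theta z}dz,$$
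and assume $\langle\phi\rangle>0$. Finally let
$$\chi(n)=\frac G{\omega\sqrt p}\,(\theta n)^{-p}\,(2\pi A\ln n)^{-(p-1)/2}.$$

\begin{proposition}\label{plevel}
We have $0<G<\infty$. For large $n$, $\sup_{t\ge0}\Pi_t(Z(t,x)\ge n)\le C\chi(n)$. As $n\to\infty$, uniformly in $t\ge2A\ln n$,
$$\Pi_t(Z(t,x)\ge n)\sim\langle\phi\rangle^p\chi(n).$$
\end{proposition}

Estimates at a fixed level $x$ proportional to $t$ were obtained in \cite{AHS} and sharpened by Chen and Ma \cite{CM}, who also relate them to the martingale limit. We need an integrated version in which $t$ may be much larger than $\ln n$. The proof adapts Goldie's implicit renewal method \cite{Goldie}.

\begin{proof}
Put
$$\bar m=\bar m(s,x)=(1+s)^{-1/2}e^{\theta(cs-x)},\qquad z=\frac{x-\theta s}{\sqrt{1+s}}.$$
Taking $\eta=\theta(1\pm\frac12(1+s)^{-1/2})$ in (\ref{gauss}) gives
\begin{equation}\label{mean}
\E Z(s,x)\le C\,\bar m\,e^{-\theta|z|/2}.
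\end{equation}
For a function $\Psi$ let $D_\Psi(s,x)=\E[\Psi(Z+Z')-\Psi(Z)-\Psi(Z')]$, where $Z,Z'$ are independent copies of $Z(s,x)$. Telescoping over the branching points of the tree yields
\begin{equation}\label{duh}
\E\Psi(Z(t,x))=e^t\,\E\Psi(\phi(B_t-x))+\int_0^te^{t-s}\,\E D_\Psi(s,x-B_{t-s})\,ds .
\end{equation}

\emph{Step 1: moments.} We claim that
\begin{equation}\label{mom}
\E Z(s,x)^q\le C(\bar m+\bar m^q)\qquad(1\le q<p).
\end{equation}
For $1<q<p$ we have $\eps_q:=cq\theta-\Lambda(q\theta)>0$, so that
$$\int_0^te^{t-s}\,\E\,\bar m(s,x-B_{t-s})^q\,ds=\bar m(t,x)^q\int_0^t\Big(\frac{1+t}{1+s}\Big)^{q/2}e^{-\eps_q(t-s)}ds\le C\bar m(t,x)^q .$$
Apply (\ref{duh}) with $\Psi(u)=u^q$. The first term is at most $C\bar m$. If $q\le2$, the inequality $(u+u')^q-u^q-u'^q\le C(uu')^{q/2}$ and Jensen's inequality give $D_\Psi\le C\bar m^q$. If $q>2$, the bound $C(u^{q-1}u'+uu'^{q-1})$ and (\ref{mom}) for $q-1$ give $D_\Psi\le C(\bar m^2+\bar m^q)$. So (\ref{mom}) follows by induction on $\lceil q\rceil$.

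\emph{Step 2: law of large numbers.} This step is a form of Biggins' local limit theorem \cite{Biggins}. Let $s\to\infty$ with $z\to z_0$; then $\bar m\to\infty$. We have
$$\E Z(s,x)=e^{\theta(cs-x)}\int\phi(u)e^{-\theta u}\varphi_s(x+u-\theta s)\,du .$$
Hence, with ${\cal F}_k$ the history up to a fixed time $k$,
$$\frac{\E[Z|{\cal F}_k]}{\bar m}\to\gamma(z_0)W_k(\theta),\qquad\gamma(z):=\frac{\langle\phi\rangle e^{-z^2/2}}{\theta\sqrt{2\pi}} .$$
For $1<q<\min(2,p)$ and $s\ge2k$, the von Bahr--Esseen inequality and (\ref{mom}) give
$$\E|Z-\E[Z|{\cal F}_k]|^q\le C\bar m+Ce^{-\eps_qk}\bar m^q .$$
Therefore $Z/\bar m\to\gamma(z_0)W$ in probability. By (\ref{mom}), $\E W=1$ and $\E W^q<\infty$ for $q<p$. It follows that $0<G\le C\,\E W^{p-1}<\infty$.

\emph{Step 3: domination.} Let $\Psi_0$ be nondecreasing and Lipschitz, equal to $0$ on $[0,\frac12]$ and to $1$ on $[2,\infty)$. Let $\Psi=\Psi_0(\cdot/n)$. For large $n$ the first term in (\ref{duh}) vanishes. Since $e^u\E e^{\lambda B_u}=e^{\lambda cu}$, integrating (\ref{duh}) gives
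\begin{equation}\label{goldie}
\Pi_t[\Psi(Z)]=\int_0^tds\int\lambda e^{\lambda(x-cs)}D_\Psi(s,x)\,dx .
\end{equation}
For $u'\le u$,
\begin{equation}\label{lip}
|\Psi_0(u+u')-\Psi_0(u)-\Psi_0(u')|\le Cu'\1_{\{u\ge1/4\}},
\end{equation}
so $|D_\Psi|\le Cn^{-1}\,\E Z\ \P(Z\ge n/4)$. Fix $q\in[1,p)$ with $q>p-1$.

On the region $\bar m\le1$, use (\ref{mom}), and (\ref{gauss}) with $\max(\theta,\lambda-\theta)<\eta<\lambda$. They give
$$e^{\lambda(x-cs)}|D_\Psi|\le Cn^{-1-q}e^{-(c\eta-\Lambda(\eta))s}e^{-(\theta+\eta-\lambda)(x-cs)}.$$
On this region $x-cs\ge-\ln(1+s)/(2\theta)$. Its contribution to (\ref{goldie}) is therefore $O(n^{-1-q})=o(\chi(n))$.

On the region $\bar m\ge1$, replace $x$ by the variable $y\ge-\ln n$ defined by $\bar m=ne^y$. Then
$$\lambda e^{\lambda(x-cs)}dx=p\,n^{-p}(1+s)^{-p/2}e^{-py}dy,\qquad z=\frac{s/A-\ln n-y-\frac12\ln(1+s)}{\theta\sqrt{1+s}} .$$
By (\ref{mean}) and (\ref{mom}), $|D_\Psi|\le Ce^y\min(1,e^{qy})e^{-\theta|z|/2}$. Moreover
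$$\int_0^\infty(1+s)^{-p/2}e^{-\theta|z|/2}ds\le C(1+\ln n+y)^{-\frac{p-1}2}\le C\Big(\frac{1+|y|}{\ln n}\Big)^{\frac{p-1}2}.$$
The function $e^{(1-p)y}\min(1,e^{qy})(1+|y|)^{(p-1)/2}$ is integrable on $\mathbb R$. This proves the uniform bound of the proposition, and allows us to pass to the limit at fixed $y$.

\emph{Step 4: the limit.} Write $s=s_0+u\sqrt{s_0}$ with $s_0=A\ln n$. The bound on $D_\Psi$ shows that large $|u|$ is negligible. For fixed $u$ and $y$ we have $z\to\omega u$, so $Z/n\to\gamma(\omega u)e^yW$ in law by Step 2. Let $I=\int pe^{-py}\Psi_0(e^y)dy$. For every $\gamma>0$,
$$\int pe^{-py}\,\E\big[\Psi_0(\gamma e^y(W+W'))-\Psi_0(\gamma e^yW)-\Psi_0(\gamma e^yW')\big]dy=\gamma^pGI .$$
The exchange of integral and expectation is justified by (\ref{lip}) and $\E W^{p-1}<\infty$. Hence, uniformly in $t\ge2s_0$,
$$\Pi_t[\Psi(Z)]\sim GI\,n^{-p}s_0^{-(p-1)/2}\int\gamma(\omega u)^pdu=I\langle\phi\rangle^p\chi(n).$$
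To finish, enclose $\1_{[1,\infty)}$ between two functions $\Psi_0$ for which $I$ is close to $1$.
\end{proof}

\section{Proof: Asymptotics of the large deviation function}

\subsection{General strategy}

We construct each model inside the free process. Removed particles are declared dead, but continue to move and branch, and their descendants are dead. In the CBRW, each ordered pair $(u,u')$ of free particles on the same site carries a clock of rate $\mu/2$. If it rings while both are alive, $u$ dies.

Write $\Delta$ for the difference to be estimated in Theorems \ref{thL}--\ref{thC}. Let $\Q=\Q_\lambda$, and let $\zeta$ be the death time of the spine. By (\ref{spine}),
$$S(t):=e^{-\Lambda(\lambda)t}\,\E\sum_{u\text{ alive}}e^{\lambda X_u(t)}=\Q(\zeta>t).$$

In the $L$-BBM, call a tree emitted by the spine \emph{dangerous} if one of its particles, dead or alive, is ever $L$ ahead of the spine. In the CBRW, call it dangerous if a clock (spine, $u'$) ever rings for some $u'$ in the tree. Let $\varpi$ be the probability that a given emitted tree is dangerous.

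\begin{lemma}\label{lgen}
{\rm(i)} In all three models, if $\sup_te^{\eps t}S(t)<\infty$ then $\Delta\ge\eps$.

{\rm(ii)} For the $N$-BBM and the CBRW, $\Delta\ge(1-S(T))/T$ for every $T>0$.

{\rm(iii)} For the $L$-BBM and the CBRW, $\Delta\le2r\varpi$.
\end{lemma}

\begin{proof}
(i) Markov's inequality gives $\P(X_{\max}(t)\ge vt)\le e^{-\psi(v)t}S(t)$.

(ii) Started from any configuration, each of these two processes is dominated by the union of independent copies, one started from each particle. For the CBRW this holds because the coalescence rate $\mu\binom n2$ is superadditive in $n$; see \cite{AS}.

For the $N$-BBM we use a coupling of the kind found in \cite{Maillard}. Match each particle with a distinct particle of the union lying weakly to its right, and give the two the same increments and branching times. At a branching, let the $N$-BBM make its removal first. If the union then loses a matched particle, it has $N$ survivors weakly to the right of the lost one. At most $N-1$ of them are matched, so we can rematch.

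By the Markov property, $S(t+s)\le S(t)S(s)$. Thus $S(t)\le S(T)^{\lfloor t/T\rfloor}$, and (i) applies.

(iii) This is the argument of \cite{DS}, with the constant retained. Given $\xi$, dangerous and harmless trees form independent Poisson processes. The first has intensity $2r\varpi_s(\xi)\,ds$, where $\varpi_s(\xi)$ is stationary and ergodic in $s$, with mean $\varpi$. Let
$${\cal V}_t=\{\xi_t\ge vt,\ \xi_s\le vs+t^{2/3}\text{ for all }s\le t\},$$
so that $\Q({\cal V}_t)\to1/2$. If no dangerous tree is emitted before $t$, then $\zeta>t$. Conditionally on this and on a path $\xi\in{\cal V}_t$, the mean of $W_t(\lambda)$ is at most $(1+2rt)e^{\psi(v)t+\lambda t^{2/3}}$. By (\ref{spine2}) and Jensen's inequality,
$$\P(X_{\max}(t)\ge vt)\ge e^{-\psi(v)t-o(t)}\,\Q\Big[\1_{{\cal V}_t}\exp\Big(-2r\int_0^t\varpi_s(\xi)ds\Big)\Big].$$
The ergodic theorem concludes the proof.
\end{proof}

\subsection{The $L$-BBM}

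Put $\eps_L=L^{-a}e^{-\alpha L}$ and $\delta=w-v+\alpha>0$. Consider a tree emitted at time $0$, with rightmost position $M_s$. It is independent of $\xi_s=vs+B_s$, and
\begin{equation}\label{dens}
\Q(\xi_k+L\in dy)=e^{-\alpha L}e^{\alpha y-\kappa k}\,\varphi_k\big((y-wk)-(L-\delta k)\big)\,dy .
\end{equation}

\paragraph{Upper bound.} Once a particle is $L$ ahead of the spine, with probability at least $1/C$ it has a descendant which is $L$ ahead at the next integer time. So $\varpi\le C\sum_{k\ge1}\Q(M_k\ge\xi_k+L)$. We have $\varphi_k(z-z')\le Ck^{-1/2}(1+z^2/k)/(1+z'^2/k)$. By (\ref{dens}) and Lemma \ref{lmax}(i),
$$\varpi\le Ce^{-\alpha L}\sum_{k\ge1}\frac{k^{-a-1/2}}{1+(L-\delta k)^2/k}\le C\eps_L,$$
where we used $0\le a<3/2$. Lemma \ref{lgen}(iii) gives $\Delta\le C\eps_L$.

\paragraph{Lower bound.} Fix $\beta\in(v-\alpha,w)$, and $K\ge1$ as in Lemma \ref{lmax}(ii). Let $\tau_*=\inf\{s:\xi_s\ge\beta s+K\}$. For the integers $k$ with $|L-\delta k|\le\sqrt L$, consider the events
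$$E_k=\{\tau_*>k,\ \ |\xi_k+L-wk|\le\sqrt k,\ \ \widehat M_k\ge\xi_k+L\}.$$
The second condition implies $\xi_k=(v-\alpha)k+O(\sqrt k)$. Given such a value of $\xi_k$, the Brownian bridge satisfies $\tau_*>k$ with probability at least $1/C$. So (\ref{dens}) and Lemma \ref{lmax}(ii) give
$$\Q(E_k)\ge C^{-1}L^{-1/2}\eps_L .$$

Given the tree and $\xi_k+L=y$, the exponential Markov inequality bounds the probability of $\{\xi_{k+j}+L\le M_{k+j}\}$ by $\exp(\frac\alpha2(M_{k+j}-y)-\frac\kappa2j-\frac{\alpha^2}8j)$. Integrate this over $y\le M_k$ with (\ref{dens}), and put $H_k=e^{\alpha M_k-\kappa k}$. We get
$$\Q(E_k\cap E_{k+j})\le CL^{-1/2}e^{-\alpha L}e^{-\alpha^2j/8}\,\E\sqrt{H_kH_{k+j}}\le CL^{-1/2}\eps_L\,e^{-\alpha^2j/8},$$
by the Cauchy--Schwarz inequality and Lemma \ref{lmax}(i). The number of values of $k$ is of order $\sqrt L$, so the second moment method gives $\Q(\bigcup_kE_k)\ge\eps_L/C$.

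On $E_k$, some particle $u$ is $L$ ahead of the spine at time $k$, and its ancestors were never more than $2K$ behind the spine. Suppose that the spine is alive up to time $k$. Either $u$ is alive too, or an ancestor of $u$ was killed by a living particle, which was then at least $L-2K$ ahead of the spine. In both cases a living particle gets $L-2K$ ahead of the spine before $\tau_*$.

From the first time at which this happens, with probability at least $1/C$ a line of descent of that particle gains $2K+1$ on the spine within one unit of time, without first losing $1$. A particle ahead of the living spine cannot be killed, so the spine dies. Thus
\begin{equation}\label{round}
\Q(\zeta\le\tau_*+1)\ge\eps_L/C_1,
\end{equation}
and this argument holds whatever other particles are present at time $0$.

Now divide time into rounds. In each round we wait for the next emission, and then for the corresponding time $\tau_*+1$. The lengths of the rounds are i.i.d. Since $\beta<v$, their common law has exponential moments, and it does not depend on $L$. Let $R$ be the length of a round and $\eps>0$ be small. By (\ref{round}), conditionally on any past in which the spine is alive,
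$$\Q[e^{\eps R};\ \text{the spine survives the round}]\le1+C_2\eps-\eps_L/C_1 .$$
For $\eps=\eps_L/(2C_1C_2)$ this is less than $1$. Summing over the round in which the spine dies gives $\Q[e^{\eps\zeta}]<\infty$. By Lemma \ref{lgen}(i), $\Delta\ge\eps$. Theorem \ref{thL} is proved.\qed

\subsection{The $N$-BBM}

Let $\N(t,x)$ and $\N_a(t,x)$ be the numbers of free and of living particles in $[x,\infty)$ at time $t$. Proposition \ref{plevel} applies to $\N$, with $\langle\phi\rangle=1$. Put
$$T=(\ln N)^2,\qquad\Theta_N=A^{-p}N\chi(N).$$
Since $1/\omega=A\theta$ and $\theta^2=2/p$, the quantity $\Theta_N$ is exactly the right-hand side in Theorem \ref{thN}.

When $N$ particles are alive, the leftmost one is killed at rate $N$. Hence
\begin{equation}\label{flux}
J(t):=-S'(t)=N\,\Pi_t(\N_a(t,x)=N).
\end{equation}
By Proposition \ref{plevel}, $J\le CN\chi(N)$, and so $1-S(T)\to0$.

Call an event ${\cal E}$ \emph{negligible} if it does not depend on $x$ and $\P({\cal E})\le Ce^{-N/C}$. For such an event, $t\le T$, and at most $N$ initial particles in $(-\infty,0]$, the Cauchy--Schwarz inequality gives
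\begin{equation}\label{negl}
\Pi_t({\cal E},\,\N(t,x)\ge1)=\E[e^{\lambda(M_t-ct)};{\cal E}]\le\big(Ne^{CT}\P({\cal E})\big)^{1/2}=o(\chi(N)).
\end{equation}

\paragraph{Lower bound.} The idea is that when many more than $N$ free particles lie beyond $x$, most of them descend from killed particles. These must have been killed far to the right. A deterministic relation between the free profile and the history of the killing boundary is exploited in \cite{BBD}.

Let $m(u,z)=e^u\P(B_u\ge z)$. For $b>0$ define
$$k(u)=\lambda^{-1}e^u\varphi_u(cu-b),\qquad f(u)=m(u,cu-b)-k(u).$$
The hazard rate $\varphi_u(cu-b)/\P(B_u\ge cu-b)$ is at most $c+u^{-1/2}$, hence at most $\lambda$ for $u\ge\omega^{-2}$. For $u\le\omega^{-2}$ it tends to $0$ uniformly as $b\to\infty$. Fix $b$ so large that it is at most $\lambda$ for all $u$. Then $f\ge0$. Gaussian tails are log-concave, and $e^{-\eta z}\le1-\frac\eta\lambda+\frac\eta\lambda e^{-\lambda z}$ for $0\le\eta\le\lambda$. Therefore
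\begin{equation}\label{tangent}
m(u,cu-b+z)\le f(u)+k(u)e^{-\lambda z}\qquad(u>0,\ z\in\mathbb R).
\end{equation}
The function $f$ is bounded, by (\ref{gauss}) with $\eta=\theta$. From $\int_0^\infty e^u\varphi_u(cu+z)du=\omega^{-1}e^{-cz-\omega|z|}$ we find
$$k_0:=\int_0^\infty k<\infty,\qquad H:=\int_0^\infty(f+k)=Ae^{\theta b}-1 .$$

Let $t\in[3A\ln N,T]$. Let $(s_i,y_i)$ be the times and places of the killings before $t$. Then $\N(t,x)=\N_a(t,x)+\sum_iZ_i$, where $Z_i$ counts descendants of the $i$th killed particle. Given the history ${\cal H}$ of the living particles, the $Z_i$ are independent and distributed as $\N(t-s_i,x-y_i)$. By (\ref{tangent}),
$$\sum_i\E[Z_i|{\cal H}]\le\sum_if(t-s_i)+{\cal Y}e^{-\lambda(x-ct+b)},\qquad{\cal Y}:=\sum_ik(t-s_i)e^{\lambda(y_i-cs_i)},$$
and $\E{\cal Y}=\int_0^tk(t-s)J(s)ds$.

Fix $0<\eps'<\eps$. We cover the event $\{\N(t,x)\ge N(1+H+4\eps)\}$, on which $\sum_iZ_i\ge N(H+4\eps)$, by four cases.

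(a) $\sum_if(t-s_i)>N(H-k_0+\eps)$. The times $s_i$ form a subset of a Poisson process of rate $N$, so this event is negligible by Chernoff's bound, and (\ref{negl}) applies.

(b) ${\cal Y}e^{-\lambda(x-ct+b)}>Nk_0$. The $\Pi_t$-measure of this event is exactly $e^{-\lambda b}\,\E{\cal Y}/(Nk_0)$.

(c) Some $Z_i$ exceeds $\eps'N$. This has $\Pi_t$-measure at most
$$\int_0^tJ(s)\,\Pi_{t-s}(\N(t-s,x)>\eps'N)\,ds\le C(1-S(T))\chi(N)=o(\chi(N)).$$

(d) Neither (a) nor (b) occurs, and the variables $Z_i'=\min(Z_i,\eps'N)$ have sum at least $N(H+4\eps)$. Given ${\cal H}$, this sum has mean at most $N(H+\eps)$ and variance at most $\eps'N^2(H+\eps)$. As in the Hoffmann-J{\o}rgensen inequality, stop the sum when it first reaches $\eps N$. It is then less than $2\eps N$, so the remaining terms must add up to at least $N(H+2\eps)$. By independence and Chebyshev's inequality, the conditional probability of (d) is at most
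$$\eps'(H+\eps)\eps^{-2}\ \P(\N(t,x)\ge\eps N\,|\,{\cal H}).$$
So (d) has $\Pi_t$-measure at most $C_\eps\eps'\chi(N)$, with $C_\eps$ independent of $\eps'$.

By Proposition \ref{plevel}, the event we have covered has $\Pi_t$-measure $(1+o(1))(Ae^{\theta b}+4\eps)^{-p}\chi(N)$. Let $N\to\infty$, then $\eps'\to0$, then $\eps\to0$. Since $p\theta=\lambda$, we obtain
$$\frac1{k_0}\int_0^tk(t-s)J(s)\,ds\ge(1-o(1))\Theta_N,\qquad\text{uniformly in }t\in[3A\ln N,T].$$
Integrating over $t$ gives $1-S(T)\ge(1-o(1))T\Theta_N$. By Lemma \ref{lgen}(ii), $\Delta\ge(1-o(1))\Theta_N$.

\paragraph{Upper bound.} The main step is an estimate that holds for every initial configuration. It combines the discrete-time upper barrier of \cite{DFPS} with a stopping argument similar to the Feynman--Kac formulas of \cite{BBP}.

\begin{lemma}\label{lup}
Let $\eps>0$ and let $N$ be large enough. For all $\lambda'$ with $|\lambda'-\lambda|\le T^{-3}$, and every initial configuration $(x_i)$ of at most $N$ particles,
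$$N\int\lambda'e^{\lambda'x-\Lambda(\lambda')T}\,\P(\N_a(T,x)=N)\,dx\le(1+\eps)\Theta_N\sum_ie^{\lambda'x_i}.$$
\end{lemma}

\begin{proof}
By translation we may assume $\max_ix_i=0$. We first take $\lambda'=\lambda$. Fix $b,\delta,\eps'>0$ and $K=\ell\delta$, with $\ell$ an integer. Put $U_j(y)=\N_a(T-j\delta,y)/N$. Let $\E_B$ denote expectation over an auxiliary Brownian motion. Outside a negligible event,
\begin{equation}\label{step}
U_j(y)\le e^\delta\,\E_BU_{j+1}(y+B_\delta)+\eps'\qquad\text{for all }y\in\mathbb R,\ 0\le j<\ell .
\end{equation}
Indeed, $NU_j(y)$ is at most the number of free descendants in $[y,\infty)$ of the particles alive at time $T-(j+1)\delta$. Conditionally, this is a sum of at most $N$ independent variables, each bounded by a geometric variable of mean $e^\delta$. Its mean is $Ne^\delta\E_BU_{j+1}(y+B_\delta)$, and Bernstein's inequality applies for each $y$. The count is monotone in $y$, and its mean is continuous and bounded by $Ne^\delta$. So it suffices to check $O(1/\eps')$ values of $y$.

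Let $\tau=\min\{s\in\{\delta,2\delta,\dots\}:B_s+cs\le-b\}$. Iterate (\ref{step}), using instead the bound $U_j\le1$ when $\tau=j\delta$. This gives
$$U_0(x)\le\E_B[e^\tau;\tau\le K]+e^K\,\E_B[U_\ell(x+B_K);\tau>K]+\ell e^K\eps'.$$
The first term is at most $e^{-\lambda b}$, because $e^{s-\lambda(B_s+cs)}$ is a martingale. The second is at most $Z(T-K,x-cK)/N$, where $Z$ is built from the free process and the function
$$\phi(z)=e^K\,\P(B_K+cK\le z,\ \tau>K).$$
This function is bounded and vanishes for $z\le-b$. By Girsanov's theorem,
$$\langle\phi\rangle=e^K\,\E[e^{-\theta(B_K+cK)};\tau>K]=\P(B_s+\omega s>-b\text{ for }s=\delta,2\delta,\dots,K).$$
So, outside a negligible event, $\N_a(T,x)=N$ implies
$$Z(T-K,x-cK)\ge\nu N,\qquad\nu:=1-e^{-\lambda b}-\ell e^K\eps'.$$
As $\delta\to0$ and $K\to\infty$, $\langle\phi\rangle$ tends to $1-e^{-2\omega b}$. As $b\to0$, the ratio $(1-e^{-2\omega b})/(1-e^{-\lambda b})$ tends to $2\omega/\lambda=1/A$. Choose $b$, then $\delta$ and $K$, then $\eps'$, so that $\nu>0$ and $(\langle\phi\rangle/\nu)^p\le(1+\eps/2)A^{-p}$.

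Split $Z(T-K,x-cK)=\sum_iZ_i$ according to the initial ancestor, and fix $\eta$ with $\max(\theta,\lambda/2)<\eta<\lambda$. The $Z_i$ are independent, and $\P(Z_i>0)\le Ce^{\Lambda(\eta)T-\eta x}$. So the event that two of them are positive has $\Pi_T$-measure at most
$$N^2\int\lambda e^{\lambda(x-cT)}\min\big(1,Ce^{\Lambda(\eta)T-\eta x}\big)^2dx\le CN^2e^{-\lambda(c-\Lambda(\eta)/\eta)T}=o(\chi(N)).$$
Otherwise a single $Z_i$ is at least $\nu N$. By Proposition \ref{plevel} and (\ref{negl}), and since $\sum_ie^{\lambda x_i}\ge1$,
$$\Pi_T(\N_a(T,x)=N)\le(1+o(1))(\langle\phi\rangle/\nu)^p\chi(N)\sum_ie^{\lambda x_i}.$$
This proves the lemma for $\lambda'=\lambda$, with room to spare.

Replacing $\lambda$ by $\lambda'$ changes the weights of the points $|x|\le T^2$ and $x_i\ge-T^2$ by factors $1+O(1/T)$. The other points contribute $O(e^{-T^2/C})$; for $x>T^2$ use $\P(\N(T,x)\ge1)\le Ne^{\Lambda(2\lambda)T-2\lambda x}$. The lemma follows.
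\end{proof}

Let $\eps$ be small, and let $S_{\lambda'}$ be defined as $S$, with $\lambda'$ in place of $\lambda$. By (\ref{flux}) for $\lambda'$, Lemma \ref{lup} and the Markov property at time $t-T$,
$$-S_{\lambda'}'(t)\le(1+\eps)\Theta_N\,S_{\lambda'}(t-T)\qquad(t\ge T).$$
So $s_j=S_{\lambda'}(jT)$ satisfies $s_j-s_{j+1}\le(1+\eps)T\Theta_Ns_{j-1}$. On $[0,T]$, the total variation distance between $\Q_{\lambda'}$ and $\Q_\lambda$ is at most $|\lambda'-\lambda|\sqrt T$. Hence $s_1\ge1-\eps$ for large $N$. Since $T\Theta_N\to0$, induction gives, for all $j\ge1$,
$$s_j\ge(1-\eps)s_{j-1},\qquad s_{j+1}\ge\Big(1-\frac{1+\eps}{1-\eps}\,T\Theta_N\Big)s_j .$$

At most $N$ particles are alive, so $\E e^{\lambda'X_{\max}(t)}\ge N^{-1}e^{\Lambda(\lambda')t}S_{\lambda'}(t)$. Fix a large $N$, and then $t=jT$ with $j$ large enough. The concave function $F(\lambda')=\lambda'v-t^{-1}\ln\E e^{\lambda'X_{\max}(t)}$ then satisfies
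$$F(\lambda)\ge\psi(v),\qquad F(\lambda')\le\psi(v)-\tfrac12(\lambda'-\lambda)^2+(1+4\eps)\Theta_N\quad\text{for }|\lambda'-\lambda|\le T^{-3}.$$
As $\Theta_N=o(T^{-6})$, the maximum of $F$ is attained inside this interval.

Deleting all particles but the rightmost one can only move the $N$-BBM stochastically to the left \cite[Section 3.2]{DS}. Hence $X_{\max}(nt)$ dominates a sum of $n$ independent copies of $X_{\max}(t)$. Cram\'er's theorem gives
$$\psi_{\rm NBBM}(v)\le\sup F\le\psi(v)+(1+4\eps)\Theta_N .$$
Theorem \ref{thN} is proved.\qed

\subsection{The CBRW}

Let $\rho_s(x)$ be the transition probabilities of the walk, and $\rho^\theta_s(x)=e^{\theta x-g(\theta)s}\rho_s(x)$ those of the tilted walk. Write $y=\theta(cs-x)$. The mean number of free particles at $(s,x)$ and the law of the spine are
$$m(s,x)=e^{rs}\rho_s(x)=e^y\rho_s^\theta(x),\qquad\Q(\xi_s=x)=e^{-py}m(s,x).$$
In particular, with $Y_s=\theta(cs-\xi_s)$, the process $e^{(p-1)Y_s}$ is a $\Q$-martingale. The local limit theorem, applied after a further tilt by $\pm(1+s)^{-1/2}$, gives
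\begin{equation}\label{llt}
\rho^\theta_s(x)\le C(1+s)^{-1/2}e^{-|x-g'(\theta)s|/\sqrt{1+s}} .
\end{equation}

Define
$$\Sigma(h)=r\int_0^\infty\sum_{x:\,y\le h}e^{-py}m(s,x)^2ds=r\int_{-\infty}^he^{(2-p)y}\,\Gamma(y)\,dy,$$
where the change of variable $s=(x+y/\theta)/c$ gives
$$\Gamma(y)=\frac1{\theta c}\sum_{x\ge-y/\theta}\rho^\theta_{(x+y/\theta)/c}(x)^2 .$$
We have $\Sigma(0)\le r\int_0^\infty\Q[e^{\eta Y_s}]ds<\infty$ for $0<\eta<\min(1,p-1)$. By (\ref{llt}), $\Gamma$ is locally bounded. Note that $x-g'(\theta)s=\omega s-y/\theta$. By (\ref{llt}) and the local limit theorem, as $y\to+\infty$, with $s_y=y/(\theta\omega)$,
\begin{equation}\label{Gam}
\Gamma(y)\sim\frac1\theta\int_{\mathbb R}\frac{e^{-\omega^2u^2/(g''(\theta)s_y)}}{2\pi g''(\theta)s_y}\,du=\frac1{2\sqrt{\pi\theta\omega g''(\theta)\,y}} .
\end{equation}
Moreover, the terms with $|x-g'(\theta)s|>R\sqrt s$ carry a fraction of $\Gamma(y)$ that is arbitrarily small when $R$ and $y$ are large.

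From now on $h$ is the large solution of $\mu e^h=\sqrt h$, so that $h\sim\ln(1/\mu)$. By (\ref{Gam}):
\begin{itemize}
\item if $p<2$, then $\mu\Sigma(h)\asymp e^{-(p-1)h}=(\mu/\sqrt h)^{p-1}$;
\item if $p=2$, then $\Sigma(h)\sim r\sqrt{h/(\pi\theta\omega\cosh\theta)}$;
\item if $p>2$, then $\Sigma(h)\to\Sigma(\infty)<\infty$.
\end{itemize}
In the last case we use $\rho_s(x)=e^{-s}I_x(s)$ and the Bessel identity $\sum_xe^{\lambda x}I_x(s)^2=I_0(2s\cosh\frac\lambda2)$. They give
$$\Sigma(\infty)=r\int_0^\infty e^{-(\cosh\lambda+1-r)s}I_0\big(2s\cosh\tfrac\lambda2\big)ds=\frac r{\sqrt{(\cosh\lambda+1-r)^2-4\cosh^2(\lambda/2)}} .$$
It therefore suffices to show that $\Delta\asymp\mu\Sigma(h)$ for $p<2$, and $\Delta\sim\mu\Sigma(h)$ for $p\ge2$.

\paragraph{Upper bound.} By Doob's inequality, $\Q(\sup_sY_s>h)\le e^{-(p-1)h}$. Counting the expected number of rings at times when $Y_s\le h$, we obtain from Lemma \ref{lgen}(iii)
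\begin{equation}\label{Cup}
\Delta\le2r\varpi\le2re^{-(p-1)h}+\mu\Sigma(h).
\end{equation}
For $p\ge2$ the first term is $o(\mu\Sigma(h))$, as required.

\paragraph{Lower bound.} Let $n_t(x)$ be the number of living particles at $x$. Then
$$-S'(t)=\frac\mu2\sum_xe^{\lambda(x-ct)}\,\E[n_t(x)(n_t(x)-1)].$$
Decompose pairs of particles according to their splitting time $t-s$. The many-to-two formula \cite{HR} gives
\begin{equation}\label{two}
-S'(t)=\mu r\int_0^t\sum_xe^{-py}m(s,x)^2\,{\sf a}(t,s,x)\,ds .
\end{equation}
Here ${\sf a}(t,s,x)$ is the probability that both marked particles are alive at time $t$ in the following system. A trunk $\xi^0$ moves as the $\Q$-spine for a time $t-s$. It then splits into two independent random walk bridges $\xi^1,\xi^2$ of duration $s$ and displacement $x$. All three paths emit free trees at rate $2r$.

Take $t\le T:=h^2$. The trunk dies before the split with probability at most $2r\varpi T$, which tends to $0$ by (\ref{Cup}). Put the origin of time and space at the split, and let $Y^j_\tau=\theta(c\tau-\xi^j_\tau)$. With $\eps_0=\frac14\theta\min(\omega,v-c)$, let ${\cal G}_K$ be the event that, at all times $\tau$ at which the paths are defined,
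$$Y^j_\tau\ge\eps_0|\tau|-K\quad(j=0,1,2),\qquad Y^i_\tau\le y+K-\eps_0(s-\tau)\quad(i=1,2).$$
Given the three paths, the expected number of rings after the split that could kill a marked particle is at most
$$\mu s+\mu r\sum_{i=1}^2\sum_{j=0}^2\int_0^sd\tau'\int_{\tau<\tau'}m(\tau'-\tau,\xi^i_{\tau'}-\xi^j_\tau)\,d\tau .$$
By (\ref{llt}), the integrand is at most $C(1+\tau'-\tau)^{-1/2}\exp(Y^i_{\tau'}-Y^j_\tau)$. Also $1+s\le(1+\tau'-\tau)(1+s-\tau')(1+|\tau|)$. On ${\cal G}_K$ the double integrals are therefore $O(e^{y+2K}(1+s)^{-1/2})$. Thus, uniformly in $t\le T$,
\begin{equation}\label{surv}
1-{\sf a}(t,s,x)\le\P({\cal G}_K^c)+Ce^{2K}\mu e^y(1+s)^{-1/2}+o(1).
\end{equation}

Going backwards from the split, $Y^0$ has drift $\theta(v-c)$. So the trunk satisfies its condition with probability tending to $1$ as $K\to\infty$. For fixed $(s,x)$ the same is clearly true of the bridges, and (\ref{surv}) gives ${\sf a}\to1$ as $\mu\to0$. If $p>2$, Fatou's lemma in (\ref{two}) and Lemma \ref{lgen}(ii) now give $\Delta\ge(1-o(1))\mu\Sigma(\infty)$.

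Let $p\le2$ and $\eps>0$. Restrict (\ref{two}) to $|x-g'(\theta)s|\le R\sqrt s$ and $s\ge s_R$. We choose $R$, and then $s_R$, so large that a fraction $1-\eps$ of $\Gamma(y)$ is retained for large $y$, and that $|y-\theta\omega s|\le\theta\omega s/8$.

By the local limit theorem, the first half of each bridge has a density bounded by some $C_R$ with respect to the $\theta$-tilted walk. The same holds for the increments of the time-reversed second half. For the tilted walk, the law of large numbers shows that
$$|Y_\tau-\theta\omega\tau|\le K+\tfrac14\theta\omega\tau\quad\text{for all }\tau\ge0,$$
with probability tending to $1$ as $K\to\infty$. This property on both halves implies the conditions in ${\cal G}_K$. We can therefore fix $K$ so that $\P({\cal G}_K^c)\le\eps/3$ throughout the restricted range.

Restrict further to $y\le h-K'$. Since $y\asymp s$, we then have $s\le Ch$ and $\mu e^y(1+s)^{-1/2}\le Ce^{-K'}$. For $K'$ large and $\mu$ small, (\ref{surv}) gives ${\sf a}\ge1-\eps$. Integrate (\ref{two}) over $t\in[Ch,T]$ and apply Lemma \ref{lgen}(ii):
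$$\Delta\ge(1-\eps)^2\Big(1-\frac Ch\Big)\,\mu\,\big[\Sigma(h-K')-O(1)\big].$$
For $p<2$, taking $\eps=1/2$, this is at least $\mu\Sigma(h)/C$. For $p=2$ we have $\Sigma(h-K')\sim\Sigma(h)$, and $\eps$ is arbitrary. Theorem \ref{thC} is proved.\qed

\section{Conclusion}

We have determined the order of the correction to the large deviation function for the $L$-BBM, the $N$-BBM and the CBRW at every velocity $v>v_c$. The exponents found in \cite{DS} for the $L$-BBM and the CBRW, and in \cite{DS,AHS} for the $N$-BBM, are all optimal. In particular, the changes of regime at $v=3/\sqrt2$ and $v=v_1$ belong to the models and not only to the earlier bounds. For the $N$-BBM, a single formula covers all velocities.

We have obtained the constant for the $N$-BBM, and for the CBRW when $v\ge v_1$. For the $L$-BBM, and for the CBRW when $v<v_1$, our two bounds differ by a constant factor, and we have not proved that the normalized correction converges. In the second case one expects the lattice FKPP travelling wave of velocity $c$ to play the role of the free boundary wave of Section 2.2.

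Our estimates are not uniform as $v$ approaches $v_c$. It would be interesting to describe the crossover from Theorem \ref{thN} to the typical fluctuations of the $N$-BBM studied in \cite{Maillard}.

\end{document}
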